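\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nneg}{\mathbb{R}_+}
\newcommand{\pos}{(0,\infty)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\msr}{\mathbf{M}}
\newcommand{\skr}{\mathbf{D}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\cly}{\mathcal{Y}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\clol}{\overline{\mathcal{L}}}
\newcommand{\cloy}{\overline{\mathcal{Y}}}
\newcommand{\cloz}{\overline{\mathcal{Z}}}
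\newcommand{\oz}{\overline{Z}}
\newcommand{\oy}{\overline{Y}}
\newcommand{\ove}{\overline{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Fluid Limit Theorem\\ for Bandwidth-Sharing Networks with Rate Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frolkova, Reed \& Zwart (2013) proved a measure-valued fluid limit theorem for large bandwidth-sharing networks whose flows are impatient and have bounded transfer rates. We give a short proof of this theorem under the original assumptions. The state of the network is an explicit function of the initial state, the marked arrivals and the cumulative service per flow. The rate constraints confine the last argument to a compact set, and Fubini's theorem shows that the function is continuous at the limit points. Tightness and the fluid equation then follow together from the continuous mapping theorem. We also deduce the companion result on stationary distributions.

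\vspace{2ex} \textit{Keywords:} bandwidth-sharing, rate constraints, impatience, fluid limits, continuous mapping theorem.

\vspace{2ex} \textit{MSC2020:} Primary 60K25, 60F17; Secondary 60G57, 90B15.
\end{abstract}

\section{Introduction}

In a bandwidth-sharing network, flows on several routes compete for the capacity of common links, and their rates are chosen to maximize a total utility. When flow sizes and patience times are not exponential, the number of flows per route is too coarse a description of the system. One records instead the residual size and residual patience of every flow, which leads to a measure-valued process.

Fluid limits for the simplest such system, the processor-sharing queue, go back to Chen, Kella \& Weiss~\cite{CKW97} and, in measure-valued form, to Gromoll, Puha \& Williams~\cite{GPW02}. Gromoll, Robert \& Zwart~\cite{GRZ08} added impatience, and Gromoll \& Williams~\cite{GW09} treated networks. Reed \& Zwart~\cite{RZ14} studied Markovian networks with large capacities and individual rate constraints. Frolkova, Reed \& Zwart~\cite{FRZ13} removed the Markovian assumptions. Their main result~\cite[Theorem~5]{FRZ13} says that the scaled state descriptors are tight and that all limit points solve a fluid equation.

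Later work has turned to neighboring models. Aveklouris {\em et al.}~\cite{AVZ20} consider electric vehicle charging. Loeser~\cite{L26} treats overloaded multiclass processor sharing with Lipschitz marginal distribution functions, and Goldsztajn {\em et al.}~\cite{GPF26} use martingale methods for a many-server queue whose primitives have densities. We know of no proof of the theorem of~\cite{FRZ13}, in its full generality, other than the original one.

That proof~\cite[Section~7]{FRZ13} works with the state descriptor directly. It establishes compact containment, a uniform estimate for the mass of thin strips, an oscillation bound in the Prokhorov metric and a uniform lower bound on the population. The limit is then identified through a Glivenko--Cantelli estimate and upper and lower Riemann sums.

The present proof needs none of these estimates. We take limits of the cumulative service per flow, which is Lipschitz and therefore tight automatically, and recover the state from it by an explicit map. The only obstacle to continuity of this map is mass that reaches the boundary of the quadrant all at once. But if the limiting service is strictly increasing, then for a given size and patience there is at most one arrival time that puts a flow on a given horizontal or vertical line at a given moment. Arrival times are spread according to Lebesgue measure in the limit, so these flows have no mass. This observation replaces the strip estimate, and it allows the size and patience distributions to have atoms.

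Several ingredients are borrowed. Viewing an infinite-server queue as a function of a marked point process is classical, see e.g.~\cite{EMW93}. Continuous mapping proofs for other infinite-dimensional queueing processes were given by Reed \& Talreja~\cite{RT15} and Atar {\em et al.}~\cite{ABKR18}. The latter is closest in spirit, since there too one argument of the map is generated by the system and is identified after taking limits. The comparison with flows served at the maximal rate is from~\cite{FRZ13}, although we need it only at fixed times. No result of these papers is used in the proofs.

Sections~\ref{sec:model} and~\ref{sec:fluid} recall the stochastic and fluid models. Section~\ref{sec:limit} states the fluid limit theorem, and Section~\ref{sec:stat} its stationary companion~\cite[Theorem~6]{FRZ13}. The new proof is Section~\ref{sec:proof}; apart from textbook facts, it relies only on an elementary property of the policy that is checked in the Appendix. Section~\ref{sec:proofstat} derives the stationary result.

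\paragraph{Notation} We write $\nneg=[0,\infty)$, $\|\cdot\|$ for the supremum norm, $\ast$ for the coordinate-wise product, $\Rightarrow$ for convergence in distribution and $\la f,\xi\ra$ for $\int f\,d\xi$. Inequalities and integrals involving vectors are read coordinate-wise. The Polish space of finite Borel measures on $\nneg^2$ with the weak topology is $\msr$. The space of c\`adl\`ag paths in a Polish space $X$ with the $J_1$-topology is $\skr_{\nneg\to X}$.

For $x\in\real^2$, let $\delta_x^+\in\msr$ be the unit mass at $x$ if $x\in\pos^2$, and the zero measure otherwise. A {\it line} always means a horizontal or vertical line in $\real^2$. We call $\xi\in\msr^I$ {\it regular} if every $\xi_i$ vanishes on every line, that is, if its projections have no atoms.

\section{Stochastic model}\label{sec:model}

The model is that of~\cite{FRZ13}.

\paragraph{Network structure and policy} There are $I$ routes and $J$ links, with a zero-one $J\times I$ incidence matrix $A$, link capacities $C\in\pos^J$ and rate constraints $m\in\pos^I$. The utilities $\clu_i$ are strictly increasing, concave and differentiable on $\pos$, with $\clu_i'(0+)=\infty$ and $\clu_i(0):=\clu_i(0+)\geq-\infty$. When the population is $z\in\nneg^I$, each flow on route~$i$ is served at rate $\lambda_i(z)$. Here $\lambda_i(z)=0$ if $z_i=0$, and the remaining rates form the solution of
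\begin{equation}\label{eq:policy}
\text{maximize}\quad\sum_{i\colon z_i>0}z_i\,\clu_i(\lambda_i)\quad\text{subject to}\quad A(\lambda\ast z)\leq C,\quad 0\leq\lambda\leq m.
\end{equation}
As in~\cite{FRZ13}, this solution is taken to be unique, which strict concavity guarantees. The following fact is known~\cite{RZ14,FRZ13}; see the Appendix for a proof.

\begin{lemma}\label{lem:policy}
The function $\lambda(\cdot)$ is Borel. On $\pos^I$, its coordinates are continuous and positive.
\end{lemma}

\paragraph{Stochastic assumptions} Flows arrive to route~$i$ according to a counting process $E_i(\cdot)$ with $E_i(0)=0$, at times $U_{i1}\leq U_{i2}\leq\ldots$. Flow~$k$ carries a {\it mark} $X_{ik}=(B_{ik},D_{ik})\in\pos^2$, consisting of its size and patience time. The marks on each route are i.i.d.\ and independent of $E(\cdot)$. The residual sizes and patience times of the flows present at time zero are the atoms of a finite random counting measure $\clz_i(0)$ on $\pos^2$. A flow departs when its size or its patience is used up.

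\paragraph{State descriptor} For a population path $z(\cdot)$, put
\[
S_i(z,u,t):=\int_u^t\lambda_i(z(s))\,ds.
\]
The state descriptor $\clz(\cdot)$ and the population process $Z(\cdot)=\la1,\clz(\cdot)\ra$ are given by
\begin{equation}\label{eq:state}
\clz_i(t)=\int\delta^+_{x-(S_i(Z,0,t),\,t)}\,\clz_i(0)(dx)+\sum_{k=1}^{E_i(t)}\delta^+_{X_{ik}-(S_i(Z,U_{ik},t),\,t-U_{ik})}.
\end{equation}

\section{Fluid model}\label{sec:fluid}

The data are arrival rates $\eta\in\pos^I$, probability laws $\theta_1,\ldots,\theta_I$ on $\pos^2$ and a regular initial state $\zeta^0\in\msr^I$. We let $(B_i,D_i)$ have law $\theta_i$.

\begin{definition}
Let $\zeta\colon\nneg\to\msr^I$ be continuous and $z(\cdot)=\la1,\zeta(\cdot)\ra$. Then $(\zeta,z)$ is a {\it fluid model solution (FMS)} for the data $(\eta,\theta,\zeta^0)$ if
\begin{equation}\label{eq:fms}
\zeta_i(t)(F)=\zeta_i^0\bigl(F+(S_i(z,0,t),t)\bigr)+\eta_i\int_0^t\theta_i\bigl(F+(S_i(z,u,t),t-u)\bigr)\,du
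\end{equation}
for all $i$, $t\geq0$ and $F=[b,\infty)\times[d,\infty)$ with $b,d\geq0$. An FMS that does not depend on $t$ is {\it invariant}.
\end{definition}

These sets $F$ form a generating $\pi$-system that contains $\nneg^2$, so an FMS satisfies~\eqref{eq:fms} for all Borel $F\subseteq\nneg^2$.

\section{Sequence of stochastic models and fluid limit theorem}\label{sec:limit}

\paragraph{Large capacity scaling} Consider models indexed by a sequence of positive numbers $r\to\infty$. A bar denotes division by $r$; thus $\ove^r=E^r/r$, $\cloz^r=\clz^r/r$ and $\oz^r=Z^r/r$. The assumptions of~\cite{FRZ13} are:
\begin{itemize}
\item[(A.1)] $A$, $m$ and the utilities do not depend on $r$;
\item[(A.2)] $C^r=rC$;
\item[(A.3)] $\ove^r(\cdot)$ converges in distribution to the path $t\mapsto t\eta$, where $\eta\in\pos^I$;
\item[(A.4)] the laws $\theta_i^r$ of the marks $(B_i^r,D_i^r)$ converge weakly to laws $\theta_i$ on $\pos^2$, and their finite means converge to the finite means of $\theta_i$;
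\item[(A.5)] $\cloz^r(0)\Rightarrow\zeta^0$, a random element of $\msr^I$;
\item[(A.6)] $\zeta^0$ is a.s.\ regular.
\end{itemize}
Dividing the objective and the capacity constraints in~\eqref{eq:policy} by $r$ gives
\begin{equation}\label{eq:scaling}
\lambda^r(Z^r(t))=\lambda(\oz^r(t)).
\end{equation}

\paragraph{Fluid limit theorem} The following is~\cite[Theorem~5]{FRZ13}.

\begin{theorem}\label{th:main}
Assume \textup{(A.1)--(A.6)}. Then the processes $(\cloz^r,\oz^r)(\cdot)$ form a tight sequence in $\skr_{\nneg\to\msr^I}\times\skr_{\nneg\to\nneg^I}$. Every weak limit point $(\clz,Z)(\cdot)$ is a.s.\ an FMS for the data $(\eta,\theta,\clz(0))$, and $\clz(0)$ is distributed as $\zeta^0$. If the FMS for the data $(\eta,\theta,\zeta^0)$ is a.s.\ unique, the whole sequence converges to it in distribution.
\end{theorem}

\begin{remark}
The proof uses the policy only through~\eqref{eq:scaling}, Lemma~\ref{lem:policy} and the bound $0\leq\lambda\leq m$. It does not use the conditions on the means in (A.4).
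\end{remark}

\section{Convergence of stationary distributions}\label{sec:stat}

Now strengthen (A.3) to
\begin{itemize}
\item[(A$'$.3)] the $E_i^r(\cdot)$ are independent Poisson processes whose rates satisfy $\eta_i^r/r\to\eta_i>0$.
\end{itemize}
Let $\cly^r$ have a stationary law of $\clz^r(\cdot)$, and put $\cloy^r=\cly^r/r$ and $\oy^r=\la1,\cloy^r\ra$. The network is {\it monotone} if $\lambda(\cdot)$ is non-increasing on $\pos^I$. The following is~\cite[Theorem~6]{FRZ13}.

\begin{theorem}\label{th:stat}
Assume \textup{(A.1), (A.2), (A$'$.3)} and \textup{(A.4)}. Then the sequence $(\cloy^r,\oy^r)$ is tight, and each weak limit point is the one-dimensional marginal of a stationary process that is a.s.\ an FMS. For a monotone network with exactly one invariant FMS $(\zeta^\ast,z^\ast)$, we have $(\cloy^r,\oy^r)\Rightarrow(\zeta^\ast,z^\ast)$.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

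Section~\ref{sec:map} writes the state as a function of three arguments, and Section~\ref{sec:load} is a law of large numbers for one of them. Sections~\ref{sec:increase} and~\ref{sec:cont} are deterministic. Section~\ref{sec:end} puts the pieces together.

Besides the Prokhorov and Portmanteau theorems, we use the continuous mapping theorem, both in its usual form and in the following extended form (see~\cite[Theorem~4.27]{K02}; the case of finite measures follows by normalization).

\begin{proposition}\label{pr:cmt}
Let $\mu^n\to\mu$ weakly, where these are finite measures on a Polish space. Let $h^n,h$ be uniformly bounded Borel functions such that, for $\mu$-a.e.\ $y$, $y^n\to y$ implies $h^n(y^n)\to h(y)$. Then $\la h^n,\mu^n\ra\to\la h,\mu\ra$.
\end{proposition}

\subsection{State map}\label{sec:map}

Let $\mathbf{L}$ be the space of measures $L(du,dx)$ on $\nneg\times\nneg^2$ that are finite on $\{u\leq T\}$ for every $T$. A {\it test function} is a bounded continuous $g(u,x)$ that vanishes for $u$ beyond some $T$. With the topology generated by the integrals of test functions, $\mathbf{L}$ is Polish~\cite[Theorem~4.2]{K17}. Multiplication by a continuous cutoff in $u$ turns convergence in $\mathbf{L}$ into weak convergence. So the Portmanteau theorem and Proposition~\ref{pr:cmt} apply in $\mathbf{L}$ to sets and functions supported in a fixed $\{u\leq T\}$.

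Let $\mathbf{S}$ be the set of paths $\sigma\colon\nneg\to\nneg^I$ with $\sigma(0)=0$ and
\[
0\leq\sigma(t)-\sigma(u)\leq(t-u)\,m\quad\text{for } u\leq t.
\]
By the Arzel\`a--Ascoli theorem, $\mathbf{S}$ is compact under locally uniform convergence.

For a triple $w=(\xi,L,\sigma)\in\msr^I\times\mathbf{L}^I\times\mathbf{S}$, put $\gamma_i(u,t):=(\sigma_i(t)-\sigma_i(u),\,t-u)$ and
\begin{equation}\label{eq:Phi}
\Phi_i(w)(t):=\int\delta^+_{x-\gamma_i(0,t)}\,\xi_i(dx)+\int\ind_{\{u\leq t\}}\,\delta^+_{x-\gamma_i(u,t)}\,L_i(du,dx).
\end{equation}
As a function of $t$, each integrand is a unit mass that moves continuously during an interval of the form $[u,\tau)$ and is absent otherwise. Hence $\Phi(w)\in\skr_{\nneg\to\msr^I}$ by dominated convergence. The integrands are jointly Borel in $(\sigma,u,x)$, so $\Phi$ is a Borel map.

Call $w$ {\it consistent} if
\begin{equation}\label{eq:consistent}
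\sigma(t)=\int_0^t\lambda\bigl(\la1,\Phi(w)(s)\ra\bigr)\,ds\quad\text{for all } t\geq0.
\end{equation}
In the $r$-th network, define
\[
\clol_i^r:=\frac1r\sum_{k\colon U_{ik}^r<\infty}\delta_{(U_{ik}^r,X_{ik}^r)},\qquad
\sigma^r(t):=\int_0^t\lambda(\oz^r(s))\,ds,\qquad
W^r:=(\cloz^r(0),\clol^r,\sigma^r).
\]
Then~\eqref{eq:state} and~\eqref{eq:scaling} say that $\cloz^r=\Phi(W^r)$ and that $W^r$ is consistent.

\subsection{Marked arrivals}\label{sec:load}

Put $\Theta_i(du,dx):=\eta_i\,du\,\theta_i(dx)$.

\begin{lemma}\label{lem:load}
Under \textup{(A.3)} and \textup{(A.4)}, $\clol^r\to\Theta$ in probability in $\mathbf{L}^I$.
\end{lemma}

\begin{proof}
A basic neighborhood of $\Theta$ involves finitely many test functions. So it is enough to treat one route $i$ and one test function $g$, vanishing for $u\geq T$, say. Put $g^r(u):=\la g(u,\cdot),\theta_i^r\ra$ and $g^\infty(u):=\la g(u,\cdot),\theta_i\ra$.

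Given $E^r(\cdot)$, the variable $\la g,\clol_i^r\ra$ is a sum of independent terms, with mean $\int g^r\,d\ove_i^r$ and variance at most $\|g\|^2\,\ove_i^r(T)/r$. By Chebyshev's inequality, its distance from this mean tends to $0$ in probability. The function $g^\infty$ is continuous, and $u^r\to u$ implies $g^r(u^r)\to g^\infty(u)$ by Proposition~\ref{pr:cmt}. Thus $g^r\to g^\infty$ uniformly on $[0,T]$, and (A.3) gives
\[
\int g^r\,d\ove_i^r\to\eta_i\int g^\infty(u)\,du=\la g,\Theta_i\ra\quad\text{in probability.}\qedhere
\]
\end{proof}

\subsection{Limiting service is strictly increasing}\label{sec:increase}

\begin{lemma}\label{lem:increase}
Let consistent triples $w^n=(\xi^n,L^n,\sigma^n)$ converge to $(\xi,\Theta,\sigma)$, and put $z^n(t):=\la1,\Phi(w^n)(t)\ra$. Then, for every $i$, $\liminf_n z_i^n(t)>0$ for all $t>0$, and $\sigma_i$ is strictly increasing.
\end{lemma}

\begin{proof}
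Fix $t>0$. A flow whose arrival time and mark belong to the open set
\[
G_i:=\{(u,b,d)\colon u<t,\ b>m_i(t-u),\ d>t-u\}
\]
is present at time $t$, whatever service it receives. Therefore
\[
L_i^n(G_i)\leq z_i^n(t)\leq\xi_i^n(\nneg^2)+L_i^n\{u\leq t\}.
\]
The right side is bounded in $n$. By the Portmanteau theorem, the left side has lower limit at least $\Theta_i(G_i)=\eta_i\,\ex\min(t,B_i/m_i,D_i)>0$. So, for large $n$, the vectors $z^n(t)$ lie in a compact subset of $\pos^I$, and $\liminf_n\lambda_i(z^n(t))>0$ by Lemma~\ref{lem:policy}. As $t>0$ was arbitrary, \eqref{eq:consistent} and Fatou's lemma give
\[
\sigma_i(t)-\sigma_i(u)\geq\int_u^t\liminf_n\lambda_i(z^n(s))\,ds>0\quad\text{whenever } u<t.\qedhere
\]
\end{proof}

\subsection{Continuity of the state map}\label{sec:cont}

\begin{lemma}\label{lem:cont}
Let $w=(\xi,\Theta,\sigma)$, where $\xi$ is regular and every $\sigma_i$ is strictly increasing. Then $\Phi$ is continuous at $w$. The path $\zeta:=\Phi(w)$ is continuous, its values are regular, and
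\begin{equation}\label{eq:open}
\zeta_i(t)(F)=\xi_i(F+\gamma_i(0,t))+\eta_i\int_0^t\theta_i(F+\gamma_i(u,t))\,du
\end{equation}
for all $i$, $t\geq0$ and Borel $F\subseteq\nneg^2$.
\end{lemma}

\begin{proof}
Fix $i$ and $t$. For every line $\ell$,
\begin{equation}\label{eq:null}
\xi_i\{x\colon x-\gamma_i(0,t)\in\ell\}=0,\qquad
\Theta_i\{(u,x)\colon u\leq t,\ x-\gamma_i(u,t)\in\ell\}=0.
\end{equation}
The first equality is the regularity of $\xi$. For the second, both coordinates of $\gamma_i(u,t)$ are strictly decreasing in $u$. So for each $x$ at most one $u$ qualifies, and Fubini's theorem applies.

By~\eqref{eq:null}, $\zeta(t)$ is regular. Moreover, $\delta_y^+(F)=\ind_F(y)$ for every $y\in\real^2$ off the two axes, so~\eqref{eq:Phi} and~\eqref{eq:null} give~\eqref{eq:open}.

Now let $w^n=(\xi^n,L^n,\sigma^n)\to w$ and $t^n\to t$ be arbitrary, and define $\gamma_i^n$ from $\sigma^n$. Take a bounded continuous $f$ on $\nneg^2$. The function $f^\circ(y):=\la f,\delta_y^+\ra$ on $\real^2$ is bounded, and continuous off the axes. Since $\sigma^n\to\sigma$ locally uniformly, $(u^n,x^n)\to(u,x)$ implies
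\[
\ind_{\{u^n\leq t^n\}}\,f^\circ(x^n-\gamma_i^n(u^n,t^n))\to\ind_{\{u\leq t\}}\,f^\circ(x-\gamma_i(u,t)),
\]
unless $u=t$, or $u<t$ and $x-\gamma_i(u,t)$ is on an axis. By~\eqref{eq:null}, these exceptions form a $\Theta_i$-null set. Likewise, for $\xi_i$-a.e.\ $x$, $x^n\to x$ implies $f^\circ(x^n-\gamma_i^n(0,t^n))\to f^\circ(x-\gamma_i(0,t))$. Applying Proposition~\ref{pr:cmt} to the two terms of~\eqref{eq:Phi}, we obtain
\begin{equation}\label{eq:joint}
\Phi(w^n)(t^n)\to\zeta(t)\quad\text{whenever } w^n\to w\text{ and } t^n\to t.
\end{equation}
With $w^n\equiv w$, this shows that $\zeta$ is continuous. For any $w^n\to w$, it then shows that the distance between $\Phi(w^n)(t^n)$ and $\zeta(t^n)$ tends to $0$ along every convergent sequence $t^n$, and hence along every bounded one. Thus $\Phi(w^n)\to\zeta$ locally uniformly, and so in the $J_1$-topology.
\end{proof}

\subsection{Tightness and identification of fluid limits}\label{sec:end}

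By (A.5), Lemma~\ref{lem:load} and the compactness of $\mathbf{S}$, the sequence $W^r$ is tight. So every subsequence has a further subsequence along which
\[
W^r\Rightarrow W=(\xi,\Theta,\sigma),
\]
with $\xi$ distributed as $\zeta^0$. By (A.6), $\xi$ is a.s.\ regular. By the Portmanteau theorem, $W$ lies a.s.\ in the closure of the set of consistent triples.

Fix a value $w$ of $W$ with these two properties, and take consistent triples $w^n\to w$. By Lemma~\ref{lem:increase}, $w$ satisfies the hypotheses of Lemma~\ref{lem:cont}. Hence $\Phi$ is continuous at $w$, and $\zeta:=\Phi(w)$ is a continuous path satisfying~\eqref{eq:open}. Put $z:=\la1,\zeta\ra$. For $s>0$, \eqref{eq:joint} and Lemma~\ref{lem:increase} give $z^n(s)\to z(s)\in\pos^I$. By Lemma~\ref{lem:policy} and bounded convergence,
\[
\sigma_i(t)-\sigma_i(u)=\lim_n\int_u^t\lambda_i(z^n(s))\,ds=S_i(z,u,t).
\]
This turns~\eqref{eq:open} into~\eqref{eq:fms}. So $(\zeta,z)$ is an FMS for the data $(\eta,\theta,\xi)$, and $\zeta(0)=\xi$.

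Since $\Phi$ is a.s.\ continuous at $W$ and taking total mass is a continuous operation,
\[
(\cloz^r,\oz^r)=\bigl(\Phi(W^r),\la1,\Phi(W^r)\ra\bigr)\Rightarrow\bigl(\Phi(W),\la1,\Phi(W)\ra\bigr)
\]
along the chosen subsequence. The original sequence is therefore relatively compact, hence tight, and all its limit points are a.s.\ FMS's. (This is a property of the limit law: $W$ lies a.s.\ in a $\sigma$-compact set of values $w$ as above, and the image of that set under $\Phi$ is $\sigma$-compact, hence Borel.)

Finally, suppose that the FMS is unique for almost every value of $\zeta^0$. Under any limit law, the initial state is distributed as $\zeta^0$, and the conditional law of the path given the initial state is the unit mass at the corresponding FMS. So there is only one limit law, and the whole sequence converges to it. \qed

\section{Proof of Theorem~\ref{th:stat}}\label{sec:proofstat}

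Start the $r$-th network from $\cly^r$, independently of the future input, so that $\cloz^r(\cdot)$ is stationary. The plan is to verify (A.5) and (A.6) along subsequences and apply Theorem~\ref{th:main}. This is the plan of~\cite{FRZ13}, where it is credited to Kang \& Ramanan. The ideas of waiting for the initial flows to leave and of iterating asymptotic bounds also come from~\cite[Lemma~2 and Theorem~3]{FRZ13}. Put $H_t:=\nneg\times[t,\infty)$.

\subsection{Tightness}

Fix $i$ and let $F_n:=\{x\in\nneg^2\colon\|x\|\geq n\}$. A flow counted in $\clz_i^r(t)(F_n)$ is either an initial flow that started in $H_t$, or a new flow with mark in $F_n$ whose patience has not expired. By stationarity, for every $c>0$,
\[
\ex\bigl[\cloy_i^r(F_n)\wedge c\bigr]\leq\ex\bigl[\cloy_i^r(H_t)\wedge c\bigr]+\eps_n,\qquad
\eps_n:=\sup_r\frac{\eta_i^r}{r}\,\ex\bigl[D_i^r\,\ind_{F_n}(B_i^r,D_i^r)\bigr].
\]
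Letting $t\to\infty$ and then $c\to\infty$ gives $\ex\,\cloy_i^r(F_n)\leq\eps_n$. By (A.4), the marks are tight and the $D_i^r$ are uniformly integrable, so $\eps_0<\infty$ and $\eps_n\to0$. Choose $n_k$ with $\eps_{n_k}\leq4^{-k}$. For any $K>0$, the set
\[
\{\mu\in\msr\colon\mu(\nneg^2)\leq K,\ \mu(F_{n_k})\leq K2^{-k}\text{ for all } k\geq1\}
\]
is relatively compact. By Markov's inequality, it contains $\cloy_i^r$ with probability at least $1-(\eps_0+1)/K$. This proves tightness.

\subsection{Limit points as stationary fluid model solutions}

Let $\cloy^r\Rightarrow\cly$ along a subsequence, and fix $t>0$. Along a further subsequence, $(\cloz^r(t),W^r)\Rightarrow(\xi',(\xi,\Theta,\sigma))$, where both $\xi'$ and $\xi$ are distributed as $\cly$. By the Portmanteau theorem, almost every value of this limit is the limit of pairs $(\Phi(w^n)(t),w^n)$ with $w^n=(\xi^n,L^n,\sigma^n)$ consistent. Write
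\[
\Phi(w^n)(t)=\Phi(\xi^n,0,\sigma^n)(t)+\Phi(0,L^n,\sigma^n)(t).
\]
By Lemma~\ref{lem:increase}, we may apply Lemma~\ref{lem:cont} at $(0,\Theta,\sigma)$, so the second term has a regular limit. The first term then converges too, and the $i$-th coordinate of its limit has mass at most $\limsup_n\xi_i^n(H_t)\leq\xi_i(H_t)$.

Let $a(\mu)$ be the supremum of the masses that $\mu\in\msr$ gives to lines, an upper semicontinuous function of $\mu$. We have shown that $a(\xi_i')\leq\xi_i(H_t)$ a.s. Hence, for every $\eps>0$,
\[
\pr\{a(\cly_i)>\eps\}\leq\pr\{\cly_i(H_t)>\eps\}\to0\quad\text{as } t\to\infty.
\]
So $\cly$ is a.s.\ regular. By Theorem~\ref{th:main}, a further subsequence of $(\cloz^r,\oz^r)(\cdot)$ converges to a process that is a.s.\ an FMS. This process has continuous paths, so all finite-dimensional distributions converge. It is therefore stationary, with marginal $(\cly,\la1,\cly\ra)$.

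\subsection{Monotone networks}

It remains to show that, in a monotone network with a unique invariant FMS, every FMS tends to $(\zeta^\ast,z^\ast)$. A stationary one must then equal $(\zeta^\ast,z^\ast)$ a.s.

For $y\in\pos^I$, put
\[
\zeta_i^y:=\eta_i\int_0^\infty\theta_i\bigl(\,\cdot+(\lambda_i(y)v,v)\bigr)\,dv,\qquad
\Psi_i(y):=\la1,\zeta_i^y\ra=\eta_i\,\ex\min(B_i/\lambda_i(y),D_i).
\]
The map $\Psi$ is continuous and non-decreasing, with values in the compact box
\[
Q:=\prod_i\bigl[\eta_i\,\ex\min(B_i/m_i,D_i),\ \eta_i\,\ex D_i\bigr]\subset\pos^I.
\]
Each $\zeta^y$ is regular, by the argument for~\eqref{eq:null}. If $\Psi(y)=y$, splitting the integral at $v=t$ shows that $(\zeta^y,y)$ is an invariant FMS, so $(\zeta^y,y)=(\zeta^\ast,z^\ast)$.

Let $(\zeta,z)$ be any FMS. The first term of~\eqref{eq:fms} has mass at most $\zeta_i(0)(H_t)\to0$. The second term is
\begin{equation}\label{eq:age}
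\eta_i\int_0^t\theta_i\bigl(\,\cdot+(S_i(z,t-v,t),v)\bigr)\,dv,
\end{equation}
and the mass of its integrand is at most the integrable function $\pr\{D_i\geq v\}$. Since $0\leq S_i(z,t-v,t)\leq m_iv$, the vectors $z^-:=\liminf_{t\to\infty}z(t)$ and $z^+:=\limsup_{t\to\infty}z(t)$ belong to $Q$. By monotonicity and continuity of $\lambda$, the limit points of $S_i(z,t-v,t)$ as $t\to\infty$ lie in $[\lambda_i(z^+)v,\lambda_i(z^-)v]$. Fatou's lemma, applied in both directions, gives
\[
\Psi(z^-)\leq z^-,\qquad z^+\leq\Psi(z^+).
\]
So the iterates of $\Psi$ decrease from $z^-$ and increase from $z^+$. Both sequences converge in $Q$ to a fixed point, which must be $z^\ast$. Hence $z^+\leq z^\ast\leq z^-$, that is, $z(t)\to z^\ast$.

It follows that $S_i(z,t-v,t)\to\lambda_i(z^\ast)v$. For each mark $x$, the point $x-(\lambda_i(z^\ast)v,v)$ is on an axis for at most two values of $v$. Integrating a bounded continuous function against~\eqref{eq:age} and using dominated convergence, we get $\zeta(t)\to\zeta^{z^\ast}=\zeta^\ast$. \qed

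\section*{Appendix}

{\it Proof of Lemma~\ref{lem:policy}.} Let $z\in\pos^I$, and let $e$ be a feasible vector for~\eqref{eq:policy} with positive coordinates. The objective is finite at $e$, hence at $\lambda(z)$. If some $\lambda_i(z)$ were zero, the derivative of the objective at $\lambda(z)$ in the direction $e-\lambda(z)$ would be $+\infty$, contradicting optimality.

Now let $z^n\to z$ in $\pos^I$, and put $c^n:=1\wedge\min_i(z_i/z_i^n)$, so that $c^n\to1$. The vector $c^n\lambda(z)$ is feasible for the population $z^n$, whence
\[
\sum_i z_i^n\,\clu_i(\lambda_i(z^n))\geq\sum_i z_i^n\,\clu_i(c^n\lambda_i(z)).
\]
Any limit point of the bounded sequence $\lambda(z^n)$ is feasible for $z$, and by this inequality it is optimal. By uniqueness, $\lambda(z^n)\to\lambda(z)$.

After deleting the empty routes, the same argument gives continuity on each of the finitely many sets on which $\{i\colon z_i>0\}$ is constant. So $\lambda(\cdot)$ is Borel on $\nneg^I$. \qed

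\end{document}
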